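\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Out}{Out}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\y}{\mathfrak y}

\begin{document}

\title[A sharp local--global bound for commutators]{A sharp local--global bound for commutators\\ in finite $\pi$-soluble groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a $\pi$-group $A$ act on a finite $\pi$-soluble group $G$. Acciarri, Guralnick, Khukhro, and Shumyatsky proved that the rank of $[G,A]$ is bounded in terms of $r$ if all subgroups generated by commutators $[g,a]$ are $r$-generated. We show that this rank is $O(r^3)$ and that this order of magnitude is attained. We also prove that the rank remains polynomially bounded if only the nilpotent subgroups generated by commutators are assumed to be $r$-generated. For arbitrary finite groups, the cubic bound holds up to the rank of a single semisimple section.
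\end{abstract}

\maketitle

\section*{Introduction}

The rank $\rk G$ of a finite group $G$ is the largest number of generators needed by any of its subgroups. This parameter is determined locally: it exceeds the largest rank of a Sylow subgroup by at most~$1$ \cite{gur,luc}. For commutator subgroups there is a local--global principle of another kind. Let a group $A$ act on $G$ by automorphisms, and put $I_G(A)=\{[g,a]\mid g\in G,\ a\in A\}$. We say that a subgroup is \emph{generated by commutators} if it is generated by a subset of $I_G(A)$.

C.~Acciarri, R.~M.~Guralnick, E.~Khukhro, and P.~Shumyatsky \cite[Theorem~A]{source} considered a $\pi$-group $A$ acting on a $\pi$-soluble group $G$. They proved that if all subgroups generated by commutators are $r$-generated, then $\rk[G,A]$ is bounded in terms of~$r$. Related theorems hold for coprime automorphisms \cite{ags,agks}, Sylow subgroups \cite{agks}, and Carter subgroups \cite{carter}. The bounds in these theorems are not explicit. Our first result determines the order of growth of the best bound in \cite[Theorem~A]{source}.

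\begin{theoremA}
Let a $\pi$-group $A$ act on a finite $\pi$-soluble group $G$. If every soluble subgroup generated by commutators is $r$-generated, then $\rk[G,A]\le Cr^3$, where $C$ is an absolute constant.
\end{theoremA}

Example~\ref{ex-cubic} shows that only the value of $C$ can be improved. This is so even if $G$ is soluble and $|A|=2$.

Our second result imposes the local condition on nilpotent subgroups only. In particular, $[G,A]$ itself is no longer assumed to have few generators, even when $G$ is soluble.

\begin{theoremB}
Let a $\pi$-group $A$ act on a finite $\pi$-soluble group $G$, and suppose that every nilpotent subgroup generated by commutators is $r$-generated. Let $\omega$ be the number of primes $q\le 4r+1$ dividing $|A|$. Then
$$
\rk[G,A]\le C(\omega+1)r^3=O(r^4/\log 2r),
$$
where $C$ is an absolute constant. If $G$ is soluble, the hypothesis is needed only for subgroups of prime-power order.
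\end{theoremB}

This bound has the right order when $\omega$ is bounded, for instance when $A$ is a $p$-group. We have not been able to decide whether the factor $\omega+1$ can be removed in general. `Nilpotent' cannot be replaced by `abelian', by Example~\ref{ex-ab}. One difficulty in Theorem~B is that a nilpotent subgroup generated by commutators in a quotient has no obvious lift with the same properties. E.~Detomi, M.~Morigi, and P.~Shumyatsky \cite{dms} met the same difficulty in their work on ranks of verbal subgroups.

Actions need not be faithful, so both theorems apply to a $\pi$-subgroup of $G$ acting by conjugation. They therefore also sharpen \cite[Corollaries~B and~C]{source}, \cite[Theorem~1.1]{agks}, and \cite[Theorem~A]{carter}.

Without $\pi$-solubility the rank need not be bounded in terms of $r$ \cite[\S\,5]{agks}. However, a single section accounts for any failure of the cubic bound. We write $S(H)$ for the soluble radical of~$H$.

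\begin{theoremC}
Let a group $A$ act on an arbitrary finite group $G$, and suppose that every subgroup generated by commutators is $r$-generated. Put $H=[G,A]$ and let $N$ be the socle of $H/S(H)$. Then $\rk H\le C(r^3+\rk N)$, where $C$ is an absolute constant.
\end{theoremC}

The proofs use the classification of finite simple groups, but not the rank bounds of \cite{ags,agks,source,carter}. Known results and auxiliary lemmas are given in \S\,1. In \S\,2 we use C.~E.~Praeger's theorem on pronormal subgroups to show that the abelian chief factors of $G\rtimes A$ on which $A$ acts non-trivially inside $G$ have dimension $O(r^2)$. The core of the paper is \S\,3, which deals with $p$-sections. Such a section has $O(\log 2r)$ relevant layers, each of dimension $O(r^3)$, and we prove that the bounds for these dimensions decrease geometrically. Theorems~C, A, and~B are proved in \S\,4, \S\,5, and \S\,6, respectively.

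Here are the two examples mentioned above. In both, $P$ is the free $n$-generator group of exponent $3$ and class $2$, and $t$ is the automorphism of order $2$ inverting its free generators. Note that $t$ centralizes $P'$, which has rank $n(n-1)/2$.

\begin{example}\label{ex-cubic}
Let $G=P\langle t\rangle\wr C_n$, and let $A$ be generated by $a=(t,1,\dots,1)$. Then $[G,A]$ contains the direct product of the $n$ copies of $P$, so $\rk[G,A]\ge n^2(n-1)/2$. We claim that every subgroup generated by commutators is $4n$-generated.

Such a subgroup has index at most $2$ in a subgroup $X$ generated by conjugates of~$a$. Each conjugate lies in one coordinate, so $X$ is a direct product of at most $n$ groups $P_i\langle t_i\rangle$. Here $t_i$ is conjugate to $t$, and $P_i=[P_i,t_i]$ is a subgroup of $P$. Since $t_i$ inverts $P_i/\Phi(P_i)$, we have $P_i\cap P'\le\Phi(P_i)$. Thus $P_i$ has $n$ generators $x_{i1},\dots,x_{in}$, and the commutators $[x_{ij},t_i]$ also generate $P_i$. Hence $X$ is generated by the $t_i$ and the $n$ products $\prod_i x_{ij}$. The claim follows from Schreier's formula.
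\end{example}

\begin{example}\label{ex-ab}
Let $G=P$ and $A=\langle t\rangle$, so that $[G,A]=P$. An abelian subgroup generated by commutators is inverted by $t$, so it meets $P'$ trivially. It is therefore cyclic, whereas $\rk P\ge n$.
\end{example}

\section{Preliminaries}

All groups are finite, simple groups are non-abelian, and modules are finite-dimensional right modules. The letter $c$ denotes a positive absolute constant, which may change between occurrences. Constants implied by $O(\cdot)$ are absolute. We freely use the subadditivity of rank in extensions.

A group $X$ is \emph{$p$-perfect} if $X=O^p(X)$. If such a group acts on a $p$-group $V$, or on a module $V$ in characteristic $p$, then $[V,X,X]=[V,X]$. For an $X$-module $V$ we put $V_X=V/[V,X]$. We write $\nu_X(V)$ for the sum of the dimensions of the non-trivial composition factors of~$V$.

\begin{lemma}[\cite{gur,luc}]\label{l-syl}
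If all Sylow subgroups of $X$ have rank at most $m$, then $\rk X\le m+1$.
\end{lemma}

A subgroup $W$ of $X$ is \emph{pronormal} if $W$ and $W^x$ are conjugate in $\langle W,W^x\rangle$ for all $x\in X$. This property passes to homomorphic images.

\begin{theorem}[\cite{pra}]\label{t-pra}
A non-trivial pronormal subgroup of a transitive permutation group fixes fewer than half of the points.
\end{theorem}

The next two lemmas list known facts about linear groups and simple groups.

\begin{lemma}\label{l-lin}\leavevmode
\begin{itemize}
\item[\rm(a)] A completely reducible subgroup of $GL_n(\F_p)$ has at most $3n/2$ composition factors of order $p$ \cite{gglv}.
\item[\rm(b)] A linear $p$-group of degree $n$ in characteristic other than $p$ has rank at most $3n/2$ \cite{isa}.
\item[\rm(c)] If $M$ is a faithful irreducible $\F_pX$-module, then $\dim H^1(X,M)<\dim M$ \cite{ag}.
\item[\rm(d)] If $X=\langle a^X\rangle$ is soluble and $M$ is a non-trivial irreducible $X$-module, then $\dim M\le4\dim[M,a]$ \cite[Lemma~3.4]{fgg}.
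\item[\rm(e)] A soluble irreducible linear group of degree less than $q-1$, where $q$ is a prime, has a normal Sylow $q$-subgroup.
\end{itemize}
\end{lemma}

Part (e) is It\^o's theorem \cite[Chapter~14]{isabook}, transferred to positive characteristic by the Fong--Swan theorem.

\begin{lemma}\label{l-simple}
Let $S$ be a simple group.
\begin{itemize}
\item[\rm(a)] The group $S$ is $2$-generated \cite{ag}, and all its elements are commutators \cite{lost}.
\item[\rm(b)] If a normal subset $\Sigma$ of $S$ has size at least $|S|^\delta$, where $\delta>0$, then $S=\Sigma^m$ for some $m$ depending only on $\delta$ \cite{ls01}.
\item[\rm(c)] The Schur multiplier of $S$ has rank at most $2$, and $\Out S$ is soluble of bounded rank and derived length \cite{gls}.
\item[\rm(d)] Let $B\ne1$ be a group of automorphisms of $S$ of coprime order. Then $S$ is of Lie type over a field of order $p^f$ with $f\ge3$, and $B$ is conjugate to a group of field automorphisms \cite{gls}. Moreover, $I_S(B)$ contains an element of even order \cite[Theorem~1.2]{ags}.
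\item[\rm(e)] Let $S$ be of Lie type over a field of odd order $u$. If $S$ is a quotient of a linear group of degree $n$ in characteristic not dividing $u$, then $n\ge cu$ \cite{ft,lase}.
\end{itemize}
\end{lemma}

\begin{lemma}\label{l-field}
In the situation of Lemma~\ref{l-simple}(d), there is a $B$-invariant elementary abelian $p$-subgroup $V\le S$ with $\rk S=O(\dim[V,B])$.
\end{lemma}

\begin{proof}
Let $l$ be the untwisted Lie rank. A Sylow $p$-subgroup has order $p^{O(l^2f)}$. The other Sylow subgroups have rank $O(l^2)$, by Lemma~\ref{l-lin}(b) applied to the adjoint representation. Thus $\rk S=O(l^2f)$.

For bounded $l$, let $V$ be the centre of a standard root subgroup. For large $l$, the group is classical, with natural module of dimension $n$, say. In this case take a standard subspace of dimension $\lfloor n/4\rfloor$, totally singular if there is a form, and let $V$ be the centre of the unipotent radical of its stabilizer. In both cases $V$ is a vector space of dimension at least $cl^2$ over the field of definition, and $B$ acts semilinearly. Hence $|C_V(B)|=|V|^{1/|B|}$, so $[V,B]$ has dimension at least $cl^2f$ over~$\F_p$.
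\end{proof}

\begin{lemma}\label{l-class}
Let $x$ be an automorphism of prime order $q$ of a simple group $S$. Then some product $y$ of pairwise commuting $S$-conjugates of $x$ satisfies $|S:C_S(y)|\ge|S|^c$.
\end{lemma}

\begin{proof}
If $S$ has bounded order or bounded Lie rank, every proper subgroup has index at least $|S|^c$, and we take $y=x$.

Let $S=A_n$ with $n$ large. Multiplying conjugates with disjoint supports, we obtain an element $y$ of order $q$ moving $m>n/2$ points. Its centralizer has order at most $q^{m/q}(m/q)!\,(n-m)!\le n^{3n/4}$.

Let $S$ be classical, with natural module $V$ of large dimension $n$. If $x\notin PGL(V)$, then $x$ is a field, graph, or graph-field automorphism, and $|C_S(x)|\le|S|^{2/3}$ \cite{gls}. Otherwise let $s(x)$ be the codimension of the largest eigenspace of a lift of $x$ over the algebraic closure. Then $|S:C_S(x)|\ge|S|^{cs(x)/n}$ by \cite[\S\,3]{ls99}, so we may assume that $s=s(x)<n/8$. Now $x$ lifts to an isometry that is trivial on the orthogonal complement of a non-degenerate subspace of dimension at most $2s$. By Witt's lemma, $x$ has $\lfloor n/(4s)\rfloor$ conjugates supported on pairwise orthogonal subspaces. These are $S$-conjugates, because $x$ commutes with all isometries of that complement. In the linear case one uses direct sums in the same way. The product $y$ of these conjugates has order $q$ and $s(y)\ge n/8$.
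\end{proof}

\begin{lemma}\label{l-prim}
Let $X\le GL(M)$ be irreducible and primitive over an algebraically closed field, and let $x\in X$ have prime order $q$. Then some $q$-subgroup generated by conjugates of $x$ contains an element $y$ with $\dim[M,y]\ge c\dim M$.
\end{lemma}

\begin{proof}
Abelian normal subgroups of $X$ are scalar, so $F(X)$ has class at most $2$. We may assume that $x$ is not scalar. Then $x$ does not centralize $F^*(X)$. If it does not centralize $F(X)$, then some commutator $[u,x]$ or $[u,x,v]$ with $u,v\in F(X)$ is a non-trivial scalar. This gives $\dim M\le4\dim[M,x]$, as in \cite[Lemma~3.4]{fgg}.

Otherwise $x$ fails to centralize a component $E$. Put $S=E/Z(E)$. If $E^x\ne E$, put $y=x$; then $[u,y,v]=[u^{-1},v]$ for $u,v\in E$. If $E^x=E$, take the commuting automorphisms of $S$ given by Lemma~\ref{l-class}. By Sylow's theorem they are induced by conjugates of $x$ lying in one $q$-subgroup of $E\langle x\rangle$. Let $y$ be the product of these conjugates.

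In either case the normal subset $\{u\in E\mid\dim[M,u]\le4\dim[M,y]\}$ has at least $|S|^c$ distinct images in $S$. By Lemma~\ref{l-simple}(a),(b), boundedly many of its elements generate~$E$. Finally, $[M,E]=M$, because the product of all components acts homogeneously on~$M$.
\end{proof}

\begin{lemma}\label{l-mult}
Let $V$ be an $X$-module in characteristic $p$, and suppose that $X$ is generated by elements $x$ with $\dim[V,x]\le h$. If a non-trivial irreducible $O^p(X)$-module $M$ occurs $m$ times as a composition factor of $V$, then $m\dim\End(M)\le2h$.
\end{lemma}

\begin{proof}
Let $X_0$ be generated by all $y\in O^p(X)$ with $\dim[V,y]\le2h$. This normal subgroup contains the $p'$-parts of the given generators and their commutators with elements of $O^p(X)$. Thus $X/X_0$ is nilpotent and is generated by $p$-elements, so $X_0=O^p(X)$. Some such $y$ therefore acts non-trivially on $M$, and $[M,y]$ is a non-zero $\End(M)$-subspace.
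\end{proof}

\section{Conjugates of the group of automorphisms}

From now on $A$ acts on $G$, and we put
$$
\Gamma=G\rtimes A,\qquad H=[G,A],\qquad \Delta=HA=\langle A^\Gamma\rangle,\qquad \eps=\frac1{2r+2}.
$$
In \S\S\,2--4 the group $G$ is arbitrary, and we assume the following two conditions.
\begin{itemize}
\item[(H1)] Every subgroup of prime-power order generated by commutators is $r$-generated.
\item[(H2)] We have $\dim[V,A]\le r$ for every $A$-invariant elementary abelian section $V$ of $G$.
\end{itemize}
Fix a prime $p$ and put $K=O^p(H)$. Modules are over $\F_p$ unless stated otherwise. For a $\Gamma$-module $V$ put $h(V)=\dim[V,A]$. This number is unchanged when $A$ is replaced by a conjugate, and $h(V)\ge h(U)+h(V/U)$ for every submodule $U$. If $h(V)=0$, then $\Delta$ acts trivially on $V$. Random conjugates of $A$ are chosen uniformly and independently.

For a prime $q$, let $\mathcal D_q$ be the set of $q$-elements lying in conjugates of $A$. Choose Sylow $q$-subgroups $A_q\le Q$ of $A$ and $\Gamma$, and put $W_q=\langle\mathcal D_q\cap Q\rangle$.

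\begin{lemma}\label{l-weak}\leavevmode
\begin{itemize}
\item[\rm(a)] The group $W_q$ is generated by $A_q$ and $r$ elements of $I_G(A)$. Hence it lies in a subgroup generated by $r+1$ conjugates of $A$.
\item[\rm(b)] The group $W_q$ is pronormal in $\Gamma$.
\item[\rm(c)] Let $W_q\le X\le\Gamma$, and let $\bar X$ be a quotient of $X$. Every $q$-subgroup of $\bar X$ generated by images of elements of $\mathcal D_q\cap X$ is conjugate to a subgroup of $\bar W_q$. In particular, $\Delta=O^q(\Delta)W_q$.
\end{itemize}
\end{lemma}

\begin{proof}
An element of $\mathcal D_q\cap Q$ has the form $a^g$ with $a\in A$ and $g\in G$. Reducing modulo $G$, we see that $a\in A_q$, so $[g,a]=(a^g)^{-1}a\in W_q$. By (H1) and the Burnside Basis Theorem, the group generated by these commutators is generated by $r$ of them. This proves (a); compare \cite[Lemma~3.2]{carter}.

Let $W_q\le X$, and let $Q_1\ge W_q$ be a Sylow $q$-subgroup of $X$. Since $Q_1$ is conjugate into $Q$, we have $|\mathcal D_q\cap Q_1|\le|\mathcal D_q\cap Q|$. Hence $W_q=\langle\mathcal D_q\cap Q_1\rangle$. Sylow's theorem in $\langle W_q,W_q^g\rangle$ now gives (b). For (c), conjugate the given subgroup into $\bar Q_1$. A $q$-element whose image lies in $\bar Q_1$ is conjugate into $Q_1$ by an element of the kernel, and (c) follows.
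\end{proof}

\begin{lemma}\label{l-escape}
If a subgroup $U\le\Gamma$ does not contain $\Delta$, then a random conjugate of $A$ is not contained in $U$ with probability at least $\eps$.
\end{lemma}

\begin{proof}
Some $W_q$ acts non-trivially on the cosets of $U$. By Theorem~\ref{t-pra}, we have $W_q^g\not\le U$ for at least half of the elements $g\in\Gamma$. If $W_q\le\langle A^{g_0},\dots,A^{g_r}\rangle$, then for each such $g$ some $A^{g_ig}$ is not contained in $U$.
\end{proof}

\begin{proposition}\label{p-dim}
If $M$ is an irreducible $\Gamma$-module with $h(M)>0$, then $\dim M=O(r\,h(M))$. Consequently, $\nu_X(V)=O(r\,h(V))$ for every $\Gamma$-module $V$ and every $X\le\Delta$.
\end{proposition}

\begin{proof}
Over the algebraic closure, $M$ is a direct sum of Galois conjugate irreducible modules, so we may replace it by one of them. Write $M=M_1\oplus\dots\oplus M_n$, where $\Gamma$ permutes the summands transitively and each summand is primitive for its stabilizer. Choose $q$ such that $W=W_q$ acts non-trivially on $M$. Theorem~\ref{t-pra}, applied to the cosets of $C_\Gamma(M_1)$, shows that at least half of the $M_i$ are not centralized by $W$.

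Let $U$ be the sum of a $W$-orbit of such summands. If the orbit has length at least $2$, then $\dim[U,W]\ge\frac12\dim U$. Otherwise some element of $\mathcal D_q\cap W$ induces a transformation of order $q$ on $U$. Lemmas~\ref{l-prim} and~\ref{l-weak}(c) then give $\dim[U,W]\ge c\dim U$. Summing over the orbits and using Lemma~\ref{l-weak}(a), we obtain
$$
c\dim M\le\dim[M,W]\le(r+1)h(M).
$$
The second assertion follows by summing over a $\Gamma$-composition series of $V$.
\end{proof}

The next proof uses the slope argument familiar from Harder--Narasimhan filtrations.

\begin{lemma}\label{l-fpf}
Let $V$ be a $\Gamma$-module with $h(V)\le r$. There is a subgroup $R$ generated by $O(r\log2r)$ conjugates of $A$ such that $\Delta=RO^p(\Delta)$, and $C_{M^*}(R)=0$ for every composition factor $M$ of $V$ with $h(M)>0$.
\end{lemma}

\begin{proof}
For a subspace $U\le M^*$, let $\psi(U)$ be the expected value of $\dim U/C_U(B)$, where $B$ is a random conjugate of $A$. The function $\psi$ is $\Gamma$-invariant, and
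$$
\psi(U_1+U_2)+\psi(U_1\cap U_2)\le\psi(U_1)+\psi(U_2).
$$
Let $\lambda$ be the minimum of $\psi(U)/\dim U$ over $U\ne0$. By this inequality, the subspaces with $\psi(U)=\lambda\dim U$ are closed under sums. Their sum is invariant, so it equals $M^*$. Thus $\lambda=h(M)/\dim M\ge c/r$.

It follows that the common fixed space of $k$ random conjugates on $M^*$ has expected dimension at most $(1-c/r)^k\dim M$. The dimensions of the factors $M$ add up to $O(r^2)$. So for some $k=O(r\log2r)$ and some choice of conjugates, all these fixed spaces vanish. Finally, adjoin $r+1$ conjugates generating a subgroup that contains $W_p$.
\end{proof}

We bound the number of trivial composition factors in the standard way, by means of first cohomology groups.

\begin{lemma}\label{l-h1}
If $M$ is a non-trivial irreducible $K$-module, then $\dim H^1(K,M)\le2\dim M+4r$.
\end{lemma}

\begin{proof}
For a $\Gamma$-module $V$ and $x\in I_G(A)$ we have $\dim[V,x]\le2h(V)$. Lemma~\ref{l-mult} therefore gives
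\begin{equation}\label{e-hom}
\dim\Hom_K(V,M)\le4h(V).
\end{equation}
Let $M_1,\dots,M_n$ be the pairwise non-isomorphic $\Gamma$-conjugates of $M$. Put $C_1=C_K(M)$ and $C_0=\bigcap_iC_K(M_i)$; the latter subgroup is normal in $\Gamma$. All the $M_i$ occur equally often among the chief factors of $K/C_0$. By Lemma~\ref{l-lin}(a), applied to $\bigoplus M_i$, each occurs at most once. Hence $\dim\Hom_K(C_1/C_0,M)\le\dim M$. Also $\dim\Hom_K(C_0,M)\le4r$, by \eqref{e-hom} with $V=C_0/C_0'C_0^p$. The inflation--restriction sequence for $C_1$ and Lemma~\ref{l-lin}(c) complete the proof.
\end{proof}

\begin{lemma}\label{l-module}
Let $V$ and $U$ be $\Gamma$-modules with $V=[V,K]$ and $h(V)\le r$. Then $\dim V\le7r\,\nu_K(V)$ and $\dim(U\otimes V)_K\le4r\,\nu_K(U)$.
\end{lemma}

\begin{proof}
We prove the first inequality by induction for all $K$-modules $V=[V,K]$. Let $V_1$ be a maximal submodule, and put $M=V/V_1$ and $V_2=[V_1,K]$. Since $V$ has no trivial quotient, $M$ is non-trivial and $\dim V_1/V_2\le\dim H^1(K,M^*)$. Thus $\dim V/V_2\le7r\dim M$, and induction applies to $V_2=[V_2,K]$.

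The dual of $(U\otimes V)_K$ is $\Hom_K(V,U^*)$. The second inequality follows from \eqref{e-hom}, since the trivial composition factors of $U^*$ contribute nothing.
\end{proof}

\section{The case of $p$-sections}

Let $P$ be a $\Gamma$-invariant section of $H$ that is a $p$-group. Let $P=D_1\ge D_2\ge\cdots$ be its Zassenhaus filtration, so that $[D_i,D_j]\le D_{i+j}$ and $D_i^p\le D_{pi}$. Then $\mathcal L=\bigoplus D_i/D_{i+1}$ is a restricted Lie algebra generated by $D_1/D_2=P/\Phi(P)$; see \cite[Chapters~11 and~12]{ddms}. Let $L=\bigoplus L_i$ be the ordinary Lie subalgebra generated by $L_1=D_1/D_2$, and put $h_i=h(L_i)$. Since $D_n/D_{2n}$ is elementary abelian, (H2) gives
\begin{equation}\label{e-block}
\sum_{n\le i<2n}h_i\le r\qquad\text{for all }n\ge1.
\end{equation}

\begin{lemma}\label{l-lie}
We have $\rk P\le\dim L$ and $L_{4r+3}=0$.
\end{lemma}

\begin{proof}
Let $\mathcal L^{(i)}$ be the restricted subalgebra generated by $\bigoplus_{j\ge i}L_j$. It is an ideal, and $\mathcal L^{(i)}/\mathcal L^{(i+1)}$ is abelian. The $p$-map makes this quotient an $\F_p[z]$-module with $\dim L_i$ generators, on which $z$ is nilpotent. Each graded submodule is therefore generated by $\dim L_i$ homogeneous elements. So for a subgroup $U\le P$, the restricted subalgebra $\bigoplus(U\cap D_i)D_{i+1}/D_{i+1}$ is generated by $\dim L$ homogeneous elements. Their representatives in $U$ generate $U$.

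For the second assertion we adapt \cite[Lemma~2.1]{source}. Put $V_0=D_{2r+2}/D_{4r+4}$ and $V_{i+1}=[V_i,P]$. For some $i\le r$ we have $h(V_{2i}/V_{2i+2})=0$. Then $H$ centralizes this section, so $V_{2i+1}=V_{2i+2}=0$. Thus $\gamma_{4r+3}(P)\le D_{4r+4}$.
\end{proof}

\begin{lemma}\label{l-top}
We have $\rk H/K=O(r^3)$.
\end{lemma}

\begin{proof}
Take $P=H/K$. Let $H_0$ be the inverse image of $[L_1,A]$ in $H$. Then $\Delta/H_0\cong H/H_0\times A$, so $H/H_0$ is a $p$-quotient of $\Delta$ in which $A$ has trivial image. By Lemma~\ref{l-weak}(a),(c), it is $r$-generated. Hence $P$ is generated by $2r$ images of elements of $I_G(A)$.

It follows that $\dim L_2\le4r^2$. For $i\ge2$, the section $V=D_i/D_{i+2}$ is elementary abelian, and $\dim L_{i+1}\le\dim[V,P]\le2r\cdot2h(V)\le4r^2$. Now apply Lemma~\ref{l-lie}.
\end{proof}

The rest of this section is devoted to the following result.

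\begin{theorem}\label{t-p}
If $P=[P,K]$, then $\rk P=O(r^3)$.
\end{theorem}

Assume that $P=[P,K]$, so that $L_1=[L_1,K]$. Let $R$ be given by Lemma~\ref{l-fpf} for $V=L_1$, and put $T=[L_1,O^p(R)]$. For a conjugate $B$ of $A$ write $T^B=\sum_{b\in B}T^b$.

\begin{lemma}\label{l-TB}
Let $U$ be a proper $R$-submodule of $L_1$. For a random conjugate $B$ of $A$, we have $T^B\not\le U$ with probability at least $\eps$.
\end{lemma}

\begin{proof}
We may assume that $T\le U$. Then $R$ acts on $L_1/U$ as a $p$-group, so some non-zero $R$-fixed functional $\phi\in L_1^*$ vanishes on $U$. Let $E$ be the $\Delta$-submodule generated by $\phi$, and put $E_1=[E,O^p(\Delta)]$. We have $E_1\ne0$, since $K$ fixes no non-zero functional. Let $E_2$ be a maximal $\Delta$-submodule of $E_1$.

The $\Delta$-module $E_1/E_2$ is non-trivial. By Clifford's theorem it embeds in a $\Gamma$-composition factor of $L_1^*$. Hence it contains no non-zero vector fixed by $R$, and so none fixed by $O^p(R)$. Since $\Delta=RO^p(\Delta)$, the group $\Delta$ acts on the affine space $(\phi+E_1)/E_2$. The image $\bar\phi$ of $\phi$ is the unique point of this space fixed by $O^p(R)$.

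Suppose that $T^B\le U$. For $b\in B$, the functional $\phi^b$ vanishes on $T$, so it is fixed by $O^p(R)$. Thus $B$ fixes $\bar\phi$. But $\Delta$ does not fix $\bar\phi$, because $\bar\phi$ generates $E/E_2$. The result follows from Lemma~\ref{l-escape}.
\end{proof}

The proof of the next lemma is in the spirit of the arguments used for groups with boundedly finite conjugacy classes, which go back to B.~H.~Neumann \cite{neu}.

\begin{lemma}\label{l-bfc}
Let $d\ge3$. For a subspace $U\le L_1$ put
$$
\tau(U)=[L_{d-2},U,L_1]+[L_{d-2},L_1,U].
$$
There is a subgroup $X$ generated by $O(r(h_d+\log2r))$ conjugates of $A$ such that $L_d=\tau([L_1,O^p(X)])$.
\end{lemma}

\begin{proof}
Take random conjugates $B_1,\dots,B_k$ of $A$ and put $X=\langle R,B_1,\dots,B_k\rangle$. Let $U_i$ be the $R$-submodule generated by $T,T^{B_1},\dots,T^{B_i}$. Then $U_k\le[L_1,O^p(X)]$, as the latter is an $X$-submodule containing $T$.

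Fix a conjugate $B$ of $A$, and put
$$
Z_i=\tau(T)+[L_{d-2},T^B,U_i],\qquad Z=\tau(T)+[L_{d-2},T^B,L_1].
$$
Since $Z\le\sum_{b\in B}\tau(T)^b\le\tau(T)+[L_d,B]$, we have $\dim Z/Z_0\le h_d$. If $Z_i\ne Z$, then $\{v\in L_1\mid[L_{d-2},T^B,v]\le Z_i\}$ is a proper subspace. Applying Lemma~\ref{l-TB} to the largest $R$-submodule in it, we see that $Z_{i+1}>Z_i$ with conditional probability at least $\eps$.

Put $\xi_i=2^{\dim Z/Z_i}$ if $Z_i\ne Z$, and $\xi_i=0$ otherwise. Then $\mathbb E\xi_{i+1}\le(1-\eps/2)\mathbb E\xi_i$, whence
$$
\Pr(Z_k\ne Z)\le2^{h_d}(1-\eps/2)^k.
$$
This is less than $\eps$ for some $k=O(r(h_d+\log2r))$. By averaging over $B$, we can fix $B_1,\dots,B_k$ so that $Z_k=Z$ for a proportion greater than $1-\eps$ of the conjugates $B$.

Since $Z_k\le\tau(U_k)$, for each of these $B$ the space $T^B$ lies in the $R$-submodule
$$
\{v\in L_1\mid[L_{d-2},v,L_1]\le\tau(U_k)\}.
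$$
By Lemma~\ref{l-TB} this submodule is $L_1$. Hence $L_d=\tau(U_k)$.
\end{proof}

In the next two lemmas, $t\ge3$ is an integer with $t^5\le r$.

\begin{lemma}\label{l-ideal}
There are an integer $n<8t$ and a subgroup $X$, generated by $O(r^2/t)$ conjugates of $A$, with the following property. Put $X^\circ=O^p(X)$ and $V_i=[L_i,X^\circ]$. Then the subalgebra generated by $V_1,\dots,V_{n-1}$ contains $L_j$ for all $j\ge n$.
\end{lemma}

\begin{proof}
By \eqref{e-block} there are $d\in[t,2t)$ and $n\in[4t,8t)$ with $h_d,h_n\le r/t$. Let $X$ be generated by the two subgroups given by Lemma~\ref{l-bfc} for these degrees. Let $I$ be the ideal generated by $V_1$. The equality in degree $d$ shows that $L_j\le I$ for all $j\ge d$. Since $n-2\ge d$, the equality in degree $n$ then shows that $L_j\le[I,I]$ for all $j\ge n$.

The group $X^\circ$ centralizes $L/I$, so all $V_i$ lie in $I$. The $L/I$-module $I/[I,I]$ is generated by the image of $V_1$. As an $X^\circ$-module it is therefore a sum of images of $V_1=[V_1,X^\circ]$. Hence $I=[I,X^\circ]+[I,I]=V_1+\dots+V_{n-1}+[I,I]$. As $I$ is nilpotent, it is generated by $V_1,\dots,V_{n-1}$.
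\end{proof}

We now replace the $V_i$ by submodules with few generators, chosen generically. This step resembles the Eakin--Sathaye theorem on reductions of ideals \cite{es}. Extend scalars in $L$ to the algebraic closure $\F$ of $\F_p$; this changes none of the relevant dimensions.

Write $1\in\F X^\circ$ as a sum of orthogonal primitive idempotents. Exactly one of them corresponds to the trivial module. Denote the others by $f_\alpha$, and their sum by $f$. For every $X^\circ$-module $U$ we have $\dim Uf=\nu_{X^\circ}(U)$. Since $X^\circ$ is $p$-perfect, $Uf$ generates the submodule $[U,X^\circ]$.

\begin{lemma}\label{l-generic}
For $1\le i<n$ there are $X^\circ$-submodules $Y_i$, each generated by at most $34r/t^2$ elements of $L_if$, such that
$$
L_j=\sum_{i<n}[L_{j-i},Y_i]\qquad\text{for all }j\ge32t^3.
$$
\end{lemma}

\begin{proof}
Divide $[16t^3,32t^3)$ into $t^2$ intervals of length $16t$. By \eqref{e-block}, one of them contains an interval $J=[m,m+2n]$ with $\sum_{j\in J}h_j\le r/t^2$. Put $U=\bigoplus_{j\in J}L_j$. By Lemma~\ref{l-mult}, we have $\dim Uf_\alpha\le2r/t^2$ for each $\alpha$.

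Let $\Omega=\bigoplus_{i<n}L_if$. For a tuple $\mathbf y\in\Omega^k$, let $Y=\bigoplus_{i<n}Y_i$ be the $X^\circ$-submodule generated by the homogeneous components of its entries. Let $\y$ be the subalgebra generated by~$Y$. We first find a tuple of length at most $32t^3+2r/t^2\le34r/t^2$ for which
\begin{equation}\label{e-cover}
Uf\le\y.
\end{equation}

Fix $\alpha$ and put $\Sigma(\mathbf y)=(\y\cap U)f_\alpha$. This space is spanned by finitely many vectors depending polynomially on $\mathbf y$. So its dimension takes its maximum value $s_k$ on a non-empty Zariski open subset of $\Omega^k$; call the tuples in this subset generic. The sequence $s_k$ is non-decreasing and is bounded by $2r/t^2$. Hence $s_k=s_{k+1}$ for some $k$ with $32t^3\le k\le32t^3+2r/t^2$.

Choose a long tuple that spans $\Omega$ and whose subtuples of lengths $k$ and $k+1$ are all generic. Two subtuples of length $k$ that differ in one entry have the same space $\Sigma$, namely that of their union. So all subtuples of length $k$ have the same $\Sigma$. A Lie monomial whose degree lies in $J$ involves at most $k$ entries, so this is also the space $\Sigma$ of the long tuple. For the long tuple $Y_i=V_i$, and hence $\Sigma=Uf_\alpha$ by Lemma~\ref{l-ideal}. Thus $\Sigma=Uf_\alpha$ for all generic tuples of length at least $k$. Intersecting the open sets for all $\alpha$, we obtain \eqref{e-cover}.

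Fix such a tuple. Then $X^\circ$ centralizes $L_j/\y_j$ for $j\in J$. By the Jacobi identity, $[L,\y]=[L,Y]$. In the same way Lemma~\ref{l-ideal} gives $L_j=\sum_{i<n}[L_{j-i},V_i]$ for $j\ge n$.

Let $m+n\le j\le m+2n$ and $i<n$. The Lie product induces an $X^\circ$-homomorphism
$$
(L_{j-i}/\y_{j-i})\otimes Y_i\longrightarrow L_j/\y_j.
$$
It is zero, because $Y_i=[Y_i,X^\circ]$ and the other two modules are trivial. Hence $[L,\y]\cap L_j\le\y_j$. The same homomorphism is therefore well defined with $V_i$ in place of $Y_i$, and it is zero for the same reason. Thus $L_j=\y_j$.

For $j>m+2n$, induction on $j$ gives
$$
L_j=[\y_{j-1},L_1]\le\sum_{i<n}[L_{j-i},Y_i]=\sum_{i<n}[\y_{j-i},Y_i]\le\y_j.
$$
So equality holds throughout. Since $m+2n<32t^3$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-p}]
Let $u$ run over the powers of $2$ not exceeding $4r+2$, and put $b(u)=\sum_{u\le j<2u}\dim L_j$. By Lemma~\ref{l-lie} it suffices to prove that
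\begin{equation}\label{e-decay}
b(u)=O(r^3u^{-1/5}).
\end{equation}
Put $t=\lfloor(u/32)^{1/5}\rfloor$, so that $t^5\le r$.

For $j\ge2$ the module $L_j$ is a quotient of $L_{j-1}\otimes L_1$. With the convention $L_0=0$, Lemma~\ref{l-module} therefore gives $\dim L_j\le7r\,\nu_K(L_j)+4r\,\nu_K(L_{j-1})$ for all $j$. By Proposition~\ref{p-dim} and \eqref{e-block} we get $b(u)=O(r^3)$. This proves \eqref{e-decay} when $t<3$.

Let $t\ge3$, and apply Lemmas~\ref{l-ideal} and~\ref{l-generic}. Let $u\le j<2u$. Since $X$ is generated by $O(r^2/t)$ conjugates of $A$,
$$
\dim[L_j,X^\circ]\le\dim[L_j,X]=O(r^2h_j/t).
$$
A homomorphism $Y_i\to L_{j-i}^*$ sends the generators of $Y_i$ into $L_{j-i}^*f$. Hence, by Proposition~\ref{p-dim},
$$
\dim(L_j)_{X^\circ}\le\sum_{i<n}\dim\Hom_{X^\circ}(Y_i,L_{j-i}^*)=O\Big(\frac{r^2}{t^2}\sum_{i<n}h_{j-i}\Big).
$$
We have $n<8t\le u/2$, and $\sum_{u/2\le j<2u}h_j\le2r$ by \eqref{e-block}. Summing both estimates over $j$ gives $b(u)=O(r^3/t)$, which is \eqref{e-decay}.
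\end{proof}

\section{Automorphisms of arbitrary finite groups}

Let $N=S_1\times\dots\times S_k$ be the socle of $H/S(H)$, where the $S_i$ are simple. We say that a subgroup \emph{moves} $S_i$ if it does not normalize it.

\begin{theorem}\label{t-general}
Assume {\rm(H1)} and {\rm(H2)}, and suppose that $A$ moves at most $2r$ of the $S_i$. Then $\rk H=O(r^3+\rk N)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l-syl} it suffices to bound the rank of a Sylow $p$-subgroup of $H$. Each $S_i$ has even order, so $k\le\rk N$.

If $\Delta$ moves $S_i$, then by Lemma~\ref{l-escape} the group $A$ moves a proportion at least $\eps$ of the $\Gamma$-orbit of $S_i$. So $H$ moves $O(r^2)$ factors. Let $H_1$ be the inverse image of $N$ in $H$, and let $H_2$ be the kernel of the action of $H$ on the set of factors. Then $|H/H_2|_p=p^{O(r^2)}$. The group $H_2/H_1$ embeds in $\prod\Out S_i$, so it has bounded derived length and rank $O(k)$. Hence a Sylow $p$-subgroup of $H/S(H)$ has rank $O(r^2+\rk N)$.

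We now work modulo $O_{p'}(S(H))$, keeping the same notation, and put $P=O_p(S(H))$. The group $S(H)/P$ acts faithfully on $P/\Phi(P)$ and has no non-trivial normal $p$-subgroup. It therefore acts faithfully and completely reducibly on the sum of the $\Gamma$-composition factors $M$ of $P/\Phi(P)$ with $h(M)>0$. Proposition~\ref{p-dim} and Lemma~\ref{l-lin}(a) give $|S(H)/P|_p=p^{O(r^2)}$.

The groups $P/(P\cap K)$ and $[P,K]$ have rank $O(r^3)$, by Lemma~\ref{l-top} and Theorem~\ref{t-p}. We factor out $[P,K]$. It remains to bound the rank of $Z=P\cap K$, which is now central in $K$. As $K$ is $p$-perfect, $Z\le K'$.

By the preceding paragraphs, there is a $\Gamma$-invariant series $Z=K_0\le\dots\le K_m=K$ with the following properties.
\begin{itemize}
\item Each factor is a $p'$-group, a direct product of simple groups, or an abelian $p$-group.
\item The factors of the second kind contain $k+O(r^2)$ simple groups in all.
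\item Apart from boundedly many, which come from $H_2/H_1$, the factors of the third kind have total order $p^{O(r^2)}$.
\end{itemize}
Put $Z_i=Z\cap[K_i,K]$, so that $Z_0=1$ and $Z_m=Z$. To estimate $\rk Z_i/Z_{i-1}$, factor out $[K_{i-1},K]$ and then the $p'$-part of $K_{i-1}$. Now $K_{i-1}$ is a central $p$-subgroup of $K$, and $Z_i/Z_{i-1}$ embeds in the centre of $E=[K_i,K]$.

If $K_i/K_{i-1}$ is a $p'$-group, then so is $E$, and $Z_i=Z_{i-1}$. If it is a product of $l$ simple groups, then $E=K_i'$ is a perfect central extension of it. In this case $\rk Z(E)\le2l$ by Lemma~\ref{l-simple}(c).

Suppose that $K_i/K_{i-1}$ is an abelian $p$-group. Then $E=[E,K]$ is a $p$-group and $K$ centralizes $E'$. With $V=E/\Phi(E)$, the group $E'/(E')^p$ is a quotient of $(V\otimes V)_K$. Lemma~\ref{l-module} gives $\rk E\le11r\,\nu_K(V)$. Here $\nu_K(V)\le\log_p|K_i/K_{i-1}|$, and also $\nu_K(V)=O(r^2)$ by Proposition~\ref{p-dim}.

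Summing over $i$, we obtain $\rk Z=O(r^3+k)$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm C}]
The hypothesis passes to $A$-invariant sections, so (H1) and (H2) hold. Consider an $A$-orbit of $l$ simple factors of $N$. Choose an involution $v$ in one of them, and elements $a_2,\dots,a_l\in A$ carrying this factor to the others. The commutators $[v,a_i]$ generate an elementary abelian group of rank $l-1$. Taking all orbits together, we get $\sum(l-1)\le r$. So $A$ moves at most $2r$ factors, and Theorem~\ref{t-general} applies.
\end{proof}

\section{$\pi$-Automorphisms of $\pi$-soluble groups}

In this section and the next, $A$ is a $\pi$-group and $G$ is $\pi$-soluble. Thus $A$ acts coprimely on $N$.

\begin{theorem}\label{t-pi}
Suppose that every nilpotent subgroup generated by commutators is $r$-generated and that {\rm(H2)} holds. Then $\rk H=O(r^3)$.
\end{theorem}

We first prove a lemma, under the hypotheses of this theorem.

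\begin{lemma}\label{l-char}
The factors $S_i$ that are normalized but not centralized by $A$ are groups of Lie type in $O(r)$ different characteristics.
\end{lemma}

\begin{proof}
These factors are described by Lemma~\ref{l-simple}(d). Let $S_1,\dots,S_l$ be such factors, in distinct characteristics $p_i>C_0r$, where $C_0$ is a large absolute constant. It suffices to show that $l\le r$.

Let $E_i$ be the last term of the derived series of the inverse image of $S_i$ in $H$. The $E_i$ are $A$-invariant and normalize one another. Every non-trivial quotient of $E_i$ maps onto $S_i$. By Proposition~\ref{p-dim}, a $\Gamma$-chief factor inside $S(H)$ is either centralized by $H$ or has dimension $O(r^2)$. The field of definition of $S_i$ has order at least $p_i^3$. So by Lemma~\ref{l-simple}(e), the group $E_i$ centralizes all those chief factors that are not $p_i$-groups.

Let $i\ne j$ and $F=E_i\cap E_j$. Then $F$ lies in $S(H)$ and centralizes all these chief factors, so it is nilpotent. The perfect group $E_i$ stabilizes a normal series of $O_{p_i'}(F)$ and hence centralizes this subgroup. Similarly, $E_j$ centralizes $O_{p_i}(F)$. Now $[E_j,E_i,E_i]\le O_{p_i}(F)$, so $[E_j,E_i]\le O_{p_i}(F)$ by the Three Subgroups Lemma. Then $[E_i,E_j,E_j]=1$, and the same lemma gives $[E_i,E_j]=1$.

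By Lemma~\ref{l-simple}(d), there are elements $x_i\in I_{E_i}(A)$ whose images in $S_i$ have even order. The group $\langle x_1,\dots,x_l\rangle$ is abelian and needs $l$ generators. Hence $l\le r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-pi}]
Let $S_i$ lie in an $A$-orbit of length $l$, with stabilizer $A_i$. Let $V_i$ be an $A_i$-invariant elementary abelian section of $S_i$. The product $V$ of its $A$-conjugates is an induced module, so
\begin{equation}\label{e-ind}
\dim[V,A]=(l-1)\dim V_i+\dim[V_i,A_i].
\end{equation}
If we choose such sections for different orbits and the same prime, then by (H2) these dimensions add up to at most $r$.

Take for $V_i$ the Frattini quotient of an $A_i$-invariant Sylow $2$-subgroup. Then \eqref{e-ind} shows that $A$ moves at most $2r$ factors. If $l>1$ and $A_i$ centralizes $S_i$, then \eqref{e-ind} applies to every elementary abelian section of $S_i$. In this case $\rk S_i\le r+1$ by Lemma~\ref{l-syl}.

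Now consider the factors $S_i$ on which $A_i$ acts non-trivially. By Lemma~\ref{l-field} and \eqref{e-ind}, the ranks of those in any one characteristic add up to $O(r)$. By Lemma~\ref{l-char} and the bound for the number of moved factors, only $O(r)$ characteristics occur.

Thus the ranks of all factors not centralized by $A$ add up to $O(r^2)$. No subgroup $C_\Gamma(S_i)$ contains $\Delta$, so by Lemma~\ref{l-escape} these factors form a proportion at least $\eps$ of each $\Gamma$-orbit. Hence $\rk N=O(r^3)$, and Theorem~\ref{t-general} completes the proof.
\end{proof}

\begin{lemma}\label{l-lift}
Every $A$-invariant soluble section of $G$ is covered by an $A$-invariant soluble subgroup.
\end{lemma}

\begin{proof}
Let $U$ be a minimal $A$-invariant subgroup mapping onto the section. Suppose that the last term $U_1$ of its derived series is non-trivial, and take a chief factor $U_1/U_2$ of $UA$. This factor is non-abelian, so it is a $\pi'$-group and has a non-trivial $A$-invariant Sylow $2$-subgroup. By the Frattini argument, the normalizer of this subgroup in $U$ is a proper $A$-invariant supplement to $U_1$. This contradicts minimality.
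\end{proof}

\begin{proof}[Proof of Theorem~{\rm A}]
Let $V$ be an $A$-invariant elementary abelian section, and let $U$ be given by Lemma~\ref{l-lift}. Then $[V,A]$ is an image of $[U,A]$, which is soluble and is generated by commutators. So (H2) holds, and Theorem~\ref{t-pi} applies.
\end{proof}

\section{Nilpotent subgroups generated by commutators}

We now assume (H1), but not (H2). The next two lemmas recover (H2) for suitable subgroups of $A$, at the cost of a constant factor. In both, $V=U/U_0$ is an elementary abelian $p$-section of $G$, where $p$ is any prime. Fix a Sylow $q$-subgroup $A_q$ of $A$ for each~$q$.

\begin{lemma}\label{l-small}
If $V$ is $A_q$-invariant, then $\dim[V,A_q]\le14r$. If moreover $q=p$, then $\dim[V,A_q]\le r$.
\end{lemma}

\begin{proof}
If $q=p$, then an $A_q$-invariant Sylow $p$-subgroup of $U$ maps onto $V$, and we apply (H1).

Let $q\ne p$. Let $\chi$ be the Brauer character of $A_q$ on $[V,A_q]$; its average value is $0$. The fixed space of $a\in A_q$ on this module has dimension at most $(\chi(1)+\operatorname{Re}\chi(a))/2$. So some $a$ satisfies $\dim[V,A_q]\le2\dim[V,a]$, and it suffices to prove that $\dim[V,a]\le7r$.

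Let $Q$ be an $a$-invariant Sylow $q$-subgroup of $U_0$. The $q'$-group $N_U(Q)/Q$ maps onto $V$. It therefore has an $a$-invariant $p$-subgroup $P/Q=[P/Q,a]$ mapping onto $[V,a]$. The soluble group $(P/Q)\langle a\rangle$ is generated by conjugates of $a$ and acts on $Q/\Phi(Q)$. By (H1) and Lemma~\ref{l-lin}(d), the sum $M$ of the non-trivial composition factors of this module has dimension at most $4r$.

Let $P_1$ be the kernel of $P$ on $M$. Then $\rk P/P_1\le6r$ by Lemma~\ref{l-lin}(b). By coprime action, $P_1=Q\times O_p(P_1)$. Since $a$ has no non-trivial fixed points on $[V,a]$, the image of $P_1$ in $[V,a]$ equals that of $[O_p(P_1),a]$. This image has dimension at most $r$ by (H1). Hence $\dim[V,a]\le7r$.
\end{proof}

\begin{lemma}\label{l-big}
Let $A_0=\langle A_q\mid q>4r+1\rangle$. If $V$ is $A_0$-invariant, then $\dim[V,A_0]\le2r$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-lift} we may assume that $U$ is soluble. Let $a\in A_q$, where $q>4r+1$ and $q\ne p$. Let $U_1$ be the last term of the series $U\ge[U,a]\ge[U,a,a]\ge\cdots$. Then $U_1$ is subnormal in $U$ and maps onto $[V,a]$. The group $X=U_1\langle a\rangle$ is generated by conjugates of $a$.

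Let $M$ be a chief factor of $X$ inside $F(U_1)$. By (H1) and Lemma~\ref{l-lin}(d), we have $\dim M\le4r<q-1$. By Lemma~\ref{l-lin}(e), the group $X/C_X(M)$ has a normal Sylow $q$-subgroup, so it is a $q$-group. The intersection of the subgroups $C_{U_1}(M)$ is $F(U_1)$, so $U_1/F(U_1)$ is a $q$-group. Thus the Sylow $p$-subgroup of $U_1$ is subnormal in $U$ and lies in $O_p(U)$.

It follows that $[V,a]=[V,a,a]$ lies in the image of $[O_p(U),A_0]$. This image does not depend on $a$ or $q$, and it has dimension at most $r$ by (H1). If $p>4r+1$, the remaining summand $[V,A_p]$ has dimension at most $r$ by Lemma~\ref{l-small}.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm B}]
The group $A$ is generated by $A_0$ and the $\omega$ non-trivial subgroups $A_q$ with $q\le4r+1$. Hence $[G,A]$ is the product of the $\omega+1$ normal subgroups $[G,A_0]$ and $[G,A_q]$ of $G$. By Lemmas~\ref{l-small} and~\ref{l-big}, Theorem~\ref{t-pi} applies to each of them with $14r$ in place of $r$. So each has rank $O(r^3)$. By Chebyshev's estimate, $\omega=O(r/\log2r)$.

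If $G$ is soluble, we use Theorem~\ref{t-general} with $N=1$ in place of Theorem~\ref{t-pi}. The argument then requires only (H1).
\end{proof}

\end{document}
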